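\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\barO}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\dt}{\partial_\tau}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Well-posedness up to complete damage\\ for Fr\'emond's model in elastic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Fr\'emond's system for irreversible damage, with a scalar displacement
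and without regularization. In every dimension $n\ge2$, and for data of any size,
we prove that a unique strong solution exists until the damage variable reaches
zero. In three dimensions, strong solutions were previously known only for short
times and close to the undamaged state. The key point is a H\"older estimate,
uniform in time, which follows from a local bound on the released elastic energy.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35B65, 35K86, 35M33, 35Q74, 74R05.

\section{Introduction}\label{sec:intro}

In the theory of Fr\'emond and Nedjar \cite{FN}, the loss of stiffness of an
elastic body $\Omega\subset\RR^n$ is described by a variable $z$ with values in
$[0,1]$. The material is sound where $z=1$ and {\sl completely damaged}\/ where
$z=0$. If inertia is neglected, the displacement $u$ is taken to be scalar, and
the physical constants are normalized, the model consists of the relations
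\begin{align}
 &-\dive(c(z)\nabla u)=g,\label{eq:u}\\
 &\alpha(z_t)+z_t-\Delta z+\psi'(z)\ni-\tfrac12c'(z)|\nabla u|^2.\label{eq:z}
\end{align}
Here $g$ is the load, and the stiffness $c$ is a nondecreasing function, the main
example being $c(z)=z$. The quantity $-\psi'$ acts as a threshold for the
production of damage. The graph $\alpha$ is the subdifferential of the indicator
function of $(-\infty,0]$, so that $\xi\in\alpha(z_t)$ means
\[
 z_t\le0,\qquad \xi\ge0,\qquad \xi z_t=0.
\]
Thus the process is {\sl irreversible}. For a load which is constant in time,
solutions formally satisfy
\[
 \ddt\io\Big(\frac{c(z)}2|\nabla u|^2-gu+\frac12|\nabla z|^2+\psi(z)\Big)
 +\io z_t^2=0.
\]

A regular solution could cease to exist for two reasons. The first is mechanical:
$z$ may reach $0$, and then \eqref{eq:u} degenerates. The later evolution calls
for other formulations, such as those of \cite{BMR,HK}, and is not considered
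here. The second is analytical. The energy controls $z$ only in $H^1$ and the
right-hand side of \eqref{eq:z} only in $L^1$. For $n\ge2$ this does not prevent
the formation of a singularity while $z$ is still far from $0$.

Much of the literature avoids the second difficulty by working in one dimension
\cite{FKNS} or by modifying the system. We refer to \cite{BS,BSS,LRR} for
regularized and viscoelastic variants, and to \cite{KRZ,KRZ2} for models in which
$-\Delta$ is replaced by a stronger operator. For {\sl incomplete}\/ damage, that
is, for $c(0)>0$, global solutions in an $H^1$ framework are known in the plane
with the ordinary Laplacian; see \cite{Al,KRZ}. Those arguments depend on the
two-dimensional Sobolev embeddings.

The unmodified system with $n=3$ and $c(z)=z$ was treated by Akagi and Schimperna
\cite{AS}, whose theorem is, as far as we know, the best available for this
problem. They assume that $g\in L^p(\Omega)$, $p\ge3$, and that
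$c_\Omega\|1-z_0\|_{H^2}\le1/2$, where $c_\Omega$ is the constant of the embedding
of $H^2(\Omega)$ into $C^0(\barO)$. They construct a strong solution on a short
interval, on which $c_\Omega\|1-z(t)\|_{H^2}$ stays below $1$, and they prove
uniqueness for $p>3$. Their method rests on a superlinear differential inequality
for this norm. It therefore does not say whether the solution survives until
complete damage.

We prove that it does: {\sl the second kind of breakdown never occurs}. For $n=3$
the result applies to every $z_0\in H^2(\Omega)$ which has values in $(0,1]$ on
$\barO$ and satisfies the no-flux condition. Both existence and uniqueness hold
for $g\in L^2(\Omega)$. We also allow any dimension $n\ge 2$, a general stiffness
and time-dependent loads. As consequences, we find that incomplete damage models
are globally well posed and that, for $c(z)=z$, large loads do produce complete
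damage in finite time.

Let us describe the idea. As long as $c(z)$ is bounded away from zero, $u$ is
H\"older continuous by the De Giorgi--Nash theorem. In {\sl reversible}\/ problems
one deduces a Morrey bound for $|\nabla u|^2$ and then compares $z$ with solutions
of the heat equation. This was done by Rakovsky \cite{Ra} for the parabolic
Ambrosio--Tortorelli system. In \eqref{eq:z}, however, the multiplier
$\xi\in\alpha(z_t)$ remembers the whole past of the forcing term. Accordingly, the
theory of Akagi and Kimura \cite{AK} requires control of the {\sl pointwise}\/
supremum in time of that term, which a bound at each fixed time does not provide.
We use instead an estimate of the form
\begin{equation}\label{intro:key}
 \int_0^T\!\!\int_{\Omega\cap B_r}|\partial_tc(z)|\,|\nabla u|^2\le Cr^{n-2+2\beta},
 \qquad\beta>0,
\end{equation}
for the elastic energy released in a ball during the entire evolution. Inserting a
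cut-off function in the energy identity would produce a flux term containing $u_t$,
on which we have no information. We avoid that term by a spectral argument. The
local rate of release is bounded by the rate of growth of the trace of a power of
the local Green operator, and this trace is monotone in time and bounded. We prove
\eqref{intro:key} in a time-discrete form, and we deduce from it a H\"older
estimate for $z$ which does not depend on the length of the time interval.

Like the theorem of \cite{AS}, our results are stated for a scalar displacement.
They extend to plane elasticity (Remark~\ref{rem:vec}). We make no claim for
vector-valued displacements in three dimensions, where the De Giorgi--Nash theorem
is not available.

\medskip

The hypotheses and the results are stated in Section~\ref{sec:main}.
Section~\ref{sec:proofs} contains the main estimates and reduces the theorems to
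an existence statement for a nondegenerate system. That statement is proved in
Section~\ref{sec:appro} by time discretization.

\section{Main results}\label{sec:main}

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded domain with boundary $\Gamma$ of
class $C^\infty$. We supplement \eqref{eq:u}--\eqref{eq:z} with the conditions
\begin{equation}\label{bc}
 u=\partial_{\boldsymbol n}z=0\quad\text{on }\Gamma,\qquad z|_{t=0}=z_0.
\end{equation}
We use the spaces
\[
 H=L^2(\Omega),\quad V=H^1(\Omega),\quad V_0=H^1_0(\Omega),\quad
 W=\{v\in H^2(\Omega):\ \partial_{\boldsymbol n}v=0\text{ on }\Gamma\}.
\]
The scalar product and the norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and
$\|\cdot\|_s$ is the norm of $L^s(\Omega)$. We put
$\|v\|_V^2=\|v\|^2+\|\nabla v\|^2$ and $\|v\|_{V_0}=\|\nabla v\|$. The symbol
$C_w$ denotes weakly continuous functions, and $v^\pm=\max\{\pm v,0\}$. Two
exponents are fixed throughout:
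\[
 q=\max\{6,2n\},\qquad \frac1\sigma=\frac12-\frac2q.
\]
Note that $n/q\le1/2$, $W^{1,q}(\Omega)\subset C^{1/2}(\barO)$ and
$V\subset L^\sigma(\Omega)$.

\begin{assumption}\label{ass}
(A1) $c,\psi\in C^{1,1}([0,1])$, $c'\ge0$, and $c>0$ on $(0,1]$.

\smallskip\noindent
(A2) $g=-\dive G$, where $G\in H^1(0,T;L^q(\Omega)^n)$ for every $T>0$.

\smallskip\noindent
(A3) $z_0\in W\cap W^{1,q}(\Omega)$ and $0<z_0\le1$ in $\barO$.
\end{assumption}

For $n\le3$ we have $q=6$ and $W\subset W^{1,q}(\Omega)$. In that case (A2) holds
for every $g\in H^1_{\rm loc}([0,\infty);H)$, as one sees by taking
$G=\nabla(-\Delta)^{-1}g$ with the Dirichlet Laplacian. We measure the load by
\[
 M(T)=\|G(0)\|_q+\int_0^T\|G_t\|_q .
\]
If $g$ does not depend on time, we choose $G$ independent of time, so that $M$ is
constant.

\begin{definition}
A {\sl strong solution}\/ on $[0,T]$ is a triple $(u,z,\xi)$ with
\begin{gather*}
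 u\in C^0([0,T];V_0),\qquad \xi\in L^2(0,T;H),\\
 z\in H^1(0,T;V)\cap L^2(0,T;W)\cap C^0([0,T]\times\barO),
\end{gather*}
such that $0\le z\le1$ and $c(z)>0$ in $[0,T]\times\barO$, $z(0)=z_0$, equation
\eqref{eq:u} holds in $V_0'$ at every time, and
\begin{equation}\label{eq:xi}
 \xi+z_t-\Delta z+\psi'(z)=-\tfrac12c'(z)|\nabla u|^2,\qquad \xi\in\alpha(z_t)
\end{equation}
almost everywhere. The solution is {\sl positive}\/ if $z>0$ in $[0,T]\times\barO$.
\end{definition}

If $c(0)=0$, every strong solution is positive. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} there exist $T^*\in(0,\infty]$ and a triple
$(u,z,\xi)$, defined for $t\in[0,T^*)$, with the following properties.

\smallskip\noindent
{\rm(a)} For every $T<T^*$, the triple is a positive strong solution on $[0,T]$, and
\begin{equation}\label{reg}
\begin{gathered}
 u\in C^0([0,T];W^{1,q}_0(\Omega)),\qquad \xi\in L^\infty(0,T;H),\\
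 z\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap C_w([0,T];W).
\end{gathered}
\end{equation}
If $n=3$ and $g\in C^0([0,T];L^p(\Omega))$ with $p\ge2$, then
$u\in C^0([0,T];W^{2,\rho}(\Omega))$ for all $\rho\in[1,p]\cap[1,6)$.

\smallskip\noindent
{\rm(b)} Either $T^*=\infty$, or complete damage occurs at time $T^*$, that is,
\[
 \lim_{t\nearrow T^*}\ \min_{\barO}z(t)=0.
\]

\noindent
{\rm(c)} If a positive strong solution with the same data exists on $[0,T]$, then
$T<T^*$ and that solution coincides with $(u,z,\xi)$.

\smallskip\noindent
{\rm(d)} Let $T<T^*$ and $z\ge\delta>0$ in $[0,T]\times\barO$. Then, for
$s,t\in[0,T]$ and $x,y\in\barO$,
\begin{equation}\label{holder}
 |z(t,x)-z(s,y)|\le C\big(|x-y|^\beta+|t-s|^{\frac{\beta}{n+2\beta}}\big),
 \qquad\|\nabla u(t)\|_q\le C.
\end{equation}
The exponent $\beta\in(0,1/2]$ depends only on $\Omega$, $c$, $\delta$. The
constant $C$ depends only on $\Omega$, $c$, $\psi$, $\delta$ and on upper bounds
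for $\|\nabla z_0\|_q$ and $M(T)$.

\smallskip\noindent
{\rm(e)} Let $(u_i,z_i,\xi_i)$, $i=1,2$, correspond to data $(z_{0,i},G_i)$ and
satisfy the hypothesis of {\rm(d)}. Then, for $t\in[0,T]$ and with $C$ as in {\rm(d)},
\begin{align*}
 \|(z_1-z_2)(t)\|_V^2&\le Ce^{Ct}\Big(\|z_{0,1}-z_{0,2}\|_V^2+\int_0^t\|G_1-G_2\|_q^2\Big),\\
 \|(u_1-u_2)(t)\|_{V_0}&\le C\big(\|(z_1-z_2)(t)\|_V+\|(G_1-G_2)(t)\|_q\big).
\end{align*}
\end{theorem}

The hypotheses of \cite{AS} imply Assumption~\ref{ass}. By (c), the solution found
there is the initial part of ours, and it is unique also for $p=3$.

We shall derive Theorem~\ref{thm:main} from a global result on incomplete damage.
It covers, for instance, the Ambrosio--Tortorelli functions $c(z)=z^2+\eta$,
$\eta>0$, and $\psi(z)=(1-z)^2/2$.

\begin{theorem}\label{thm:glob}
Let Assumption~\ref{ass} hold, with $z_0>0$ weakened to $z_0\ge0$, and let
\begin{equation}\label{nondeg}
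 c(0)>0,\qquad c'(0)=0,\qquad\psi'(0)\le0.
\end{equation}
Then, for every $T>0$, there is exactly one strong solution on $[0,T]$. It has the
regularity stated in {\rm(a)}. It satisfies {\rm(d)} and {\rm(e)} with no lower
bound on $z$ and with constants that do not involve $\delta$.
\end{theorem}

Both alternatives in (b) occur for the system considered in \cite{AS}.

\begin{corollary}\label{cor}
In Theorem~\ref{thm:main}, let $c(z)=z$ and let $g$ be independent of time.

\smallskip\noindent
{\rm(i)} Put $\omega=\max_{[0,1]}(-\psi')$. If $\|g\|_{V_0'}^2>2\omega|\Omega|$,
then complete damage occurs at a time
\[
 T^*\le\frac{2\io z_0}{\|g\|_{V_0'}^2-2\omega|\Omega|}.
\]
{\rm(ii)} Let $\psi'<0$ on $[0,1]$ and $p>n$. There is
$\varepsilon=\varepsilon(\Omega,\psi,p,z_0)>0$ such that, if
$\|g\|_p\le\varepsilon$, then $T^*=\infty$ and $z\ge\min z_0$ for all times.

\smallskip\noindent
{\rm(iii)} Whenever $\inf z>0$, we have $T^*=\infty$, and $(u(t),z(t))$ converges
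in $W^{1,q}(\Omega)\times C^0(\barO)$ as $t\to\infty$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

As in \cite{AS,BS}, we first remove the degeneracy by a truncation.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:glob}]
For $0<\delta\le\min z_0$ and $r\in[0,1]$, put $\chi_\delta(r)=\min\{1,r/\delta\}$ and
\[
 c_\delta(r)=c(1)-\int_r^1\chi_\delta c',\qquad
 \psi_\delta(r)=\psi(1)-\int_r^1\chi_\delta\psi'.
\]
These functions agree with $c$ and $\psi$ on $[\delta,1]$. They satisfy (A1) and
\eqref{nondeg}, because $c_\delta(0)=\delta^{-1}\int_0^\delta c>0$. Let
$(u^\delta,z^\delta,\xi^\delta)$ be the corresponding global solution, and let
\[
 T_\delta=\sup\{t\ge0:\ \min z^\delta(t)\ge\delta\}.
\]
The function $t\mapsto\min z^\delta(t)$ is continuous and nonincreasing. Hence
$T_\delta>0$ if $\delta<\min z_0$, and $\min z^\delta(T_\delta)=\delta$ if
$T_\delta<\infty$.

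A triple with $z\ge\delta$ on $[0,T]$ solves the original system if and only if it
solves the truncated one. By uniqueness, such a solution coincides with
$(u^\delta,z^\delta,\xi^\delta)$, and $T\le T_\delta$. In particular, for
$\delta'<\delta$ the two truncated solutions agree up to time $T_\delta$, and
$T_{\delta'}\ge T_\delta$, with strict inequality if $T_\delta$ is finite. They
thus define a solution up to $T^*=\sup_\delta T_\delta$, which satisfies (a), (c),
(d) and (e). If $T^*<\infty$, then $T_\delta<T^*$ and $\min z(T_\delta)=\delta$
for every $\delta$. This proves (b).
\end{proof}

From now on, except in the proof of Corollary~\ref{cor}, we work under the
hypotheses of Theorem~\ref{thm:glob}. We put $\lambda=c(0)>0$ and $\Lambda=c(1)$.
For a measurable $a:\Omega\to[\lambda,\Lambda]$ and a vector field $G$, consider
the problem
\begin{equation}\label{ell}
 u\in V_0,\qquad (a\nabla u,\nabla\phi)=(G,\nabla\phi)\quad\text{for all }\phi\in V_0.
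\end{equation}
We need two classical facts about it.

\smallskip\noindent
(E1) There are $\beta\in(0,1/2]$ and $C$, depending only on $\Omega$, $\lambda$,
$\Lambda$, such that $\|u\|_{C^\beta(\barO)}\le C\|G\|_q$. Since $q>n$, this is
the global De Giorgi--Nash estimate \cite[Theorems 8.16 and 8.29]{GT}.

\smallskip\noindent
(E2) If $a\in C^0(\barO)$ and $2\le s<\infty$, then $\|\nabla u\|_s\le C\|G\|_s$,
where $C$ depends only on $\Omega$, $\lambda$, $\Lambda$, $s$ and the modulus of
continuity of $a$; see \cite{AQ}.

\smallskip

The exponent $\beta$ is fixed from now on. We write $B_r$ for the ball of radius
$r$ about a given point $x_0$, and $\Omega_r=\Omega\cap B_r$.

The next lemma is the heart of the paper. Note that no relation is assumed between
the functions $h_k$ for different values of $k$.

\begin{lemma}\label{lem:trace}
Let $D\subset B_{3r}$ be open and nonempty, and let
$\Lambda\ge a_0\ge a_1\ge\dots\ge a_N\ge\lambda$ be measurable functions on $D$.
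Let $h_k\in H^1_0(D)$ satisfy $\dive(a_k\nabla h_k)=0$ weakly in $D\cap B_{2r}$. Then
\[
 \sum_{k=0}^{N-1}\int_{D\cap B_r}(a_k-a_{k+1})|\nabla h_k|^2
 \le\frac{C}{r^2}\max_k\|h_k\|_{L^2(D)}^2,
\]
where $C$ depends only on $n$, $\lambda$, $\Lambda$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. In this proof, norms and scalar products refer to
$L^2(D)$. Let $(e_{k,j})_{j\ge1}$ be an orthonormal basis of Dirichlet
eigenfunctions of $-\dive(a_k\nabla\,\cdot\,)$ in $D$, with eigenvalues
$\mu_{k,1}\le\mu_{k,2}\le\dots$. By the min-max principle, $\mu_{k,j}/\lambda$ is
at least the $j$-th Dirichlet eigenvalue of $-\Delta$ in $B_3$. Thus
$\mu_{k,j}\ge j^{2/n}/C$, and
\begin{equation}\label{Sk}
 S_k:=\sum_j\mu_{k,j}^{-n}\le C.
\end{equation}

{\sl Step 1: growth of the trace.} We use the convexity argument behind Peierls'
inequality. Let $b_{k,j}=\int_D(a_k-a_{k+1})|\nabla e_{k,j}|^2\ge0$. Then
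\[
 0<\mu_{k,j}-b_{k,j}=\int_Da_{k+1}|\nabla e_{k,j}|^2
 =\sum_i\mu_{k+1,i}\,(e_{k,j},e_{k+1,i})^2 .
\]
The weights $(e_{k,j},e_{k+1,i})^2$ have sum $1$ both in $i$ and in $j$. Since
$\mu\mapsto\mu^{-n}$ is convex,
\[
 \sum_i\mu_{k+1,i}^{-n}\,(e_{k,j},e_{k+1,i})^2\ge(\mu_{k,j}-b_{k,j})^{-n}
 \ge\mu_{k,j}^{-n}+n\mu_{k,j}^{-n-1}b_{k,j}.
\]
Summation over $j$ gives
\begin{equation}\label{peierls}
 \sum_j\mu_{k,j}^{-n-1}b_{k,j}\le S_{k+1}-S_k.
\end{equation}

{\sl Step 2: removal of high frequencies.} Fix $k$ and omit it from the notation.
Let $s_0=1/(2\sqrt\Lambda)$. Choose $\theta\in C_c^\infty(-s_0,s_0)$ with integral
$1$, and put
\[
 \Theta(\mu)=\int\theta(s)\cos(s\sqrt\mu)\,\mathrm ds,\qquad
 \tilde h=\sum_j\Theta(\mu_j)(h,e_j)e_j\in H^1_0(D).
\]
Repeated integration by parts shows that $\mu^{n+1}\Theta(\mu)^2\le C$ for
$\mu>0$. We claim that
\begin{equation}\label{same}
 \tilde h=h\quad\text{a.e.\ in }D\cap B_1.
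\end{equation}
This follows from the finite speed of propagation of waves, in the manner of
\cite{CGT}. Given $\phi\in C_c^\infty(D\cap B_1)$, let
\[
 y(s)=\sum_j\cos(s\sqrt{\mu_j})(\phi,e_j)e_j .
\]
The series converges in $C^0(\RR;H^1_0(D))\cap C^1(\RR;L^2(D))$. For $\kappa>0$
and $\ell(x)=\dist(x,B_1)$, consider
\[
 E(s)=\int_De^{\kappa\ell}\big(y_s^2+a|\nabla y|^2\big).
\]
If $y$ is replaced by a partial sum of its series, we may test
$y_{ss}=\dive(a\nabla y)$ by $e^{\kappa\ell}y_s$ and get
\[
 |E'|=2\kappa\Big|\int_De^{\kappa\ell}\,y_s\,a\nabla y\cdot\nabla\ell\Big|
 \le\kappa\sqrt\Lambda\,E.
\]
Therefore $E(s)\le e^{\kappa/2}E(0)$ for $|s|\le s_0$, and this inequality passes
to the limit. For the full series, $E(0)=\int_Da|\nabla\phi|^2$ does not depend on
$\kappa$. Letting $\kappa\to\infty$, we find that $y_s(s)$, and hence $y(s)$,
vanishes a.e.\ in $\{\ell>1/2\}$ for $|s|\le s_0$. Multiplication by a cut-off
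function then shows that $y(s)\in H^1_0(D\cap B_2)$.

The function $m(s)=(h,y(s))$ is of class $C^2$, since
$\sum_j\mu_j|(h,e_j)(\phi,e_j)|<\infty$. It satisfies $m'(0)=0$ and
\[
 m''(s)=-\int_Da\nabla h\cdot\nabla y(s)=0\quad\text{for }|s|\le s_0.
\]
Hence $(\tilde h,\phi)=\int\theta m=m(0)=(h,\phi)$, which is \eqref{same}.

{\sl Step 3: conclusion.} The map
$v\mapsto\big(\int_D(a_k-a_{k+1})|\nabla v|^2\big)^{1/2}$ is a continuous seminorm
on $H^1_0(D)$. By \eqref{same}, the triangle and Cauchy--Schwarz inequalities, and
\eqref{peierls},
\begin{align*}
 \int_{D\cap B_1}(a_k-a_{k+1})|\nabla h_k|^2
 &\le\Big(\sum_j|\Theta(\mu_{k,j})(h_k,e_{k,j})|\,b_{k,j}^{1/2}\Big)^2\\
 &\le C\|h_k\|^2\sum_j\mu_{k,j}^{-n-1}b_{k,j}
 \le C\|h_k\|^2(S_{k+1}-S_k).
\end{align*}
We sum over $k$ and use \eqref{Sk}.
\end{proof}

We can now prove the discrete form of \eqref{intro:key}.

\begin{lemma}\label{lem:release}
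Let $\Lambda\ge a_0\ge\dots\ge a_N\ge\lambda$ be measurable in $\Omega$, and let
\begin{equation}\label{BV}
 \|G_0\|_q+\sum_{k=0}^{N-1}\|G_{k+1}-G_k\|_q\le M.
\end{equation}
Let $u_k$ solve \eqref{ell} with data $(a_k,G_k)$. Then, for $x_0\in\barO$ and
$0<r\le1$,
\[
 \sum_{k=0}^{N-1}\int_{\Omega_r}(a_k-a_{k+1})|\nabla u_k|^2\le CM^2r^{n-2+2\beta},
\]
where $C$ depends only on $\Omega$, $\lambda$, $\Lambda$.
\end{lemma}

\begin{proof}
Let $D=\Omega_{3r}$. Since $n/q\le1/2$, H\"older's inequality gives
\begin{equation}\label{hol}
 \|v\|_{L^2(D)}\le Cr^{(n-1)/2}\|v\|_q\quad\text{for }v\in L^q(\Omega).
\end{equation}
Let $p_k\in H^1_0(D)$ solve $\dive(a_k\nabla p_k)=\dive G_k$ in $D$. By
\eqref{hol} and Poincar\'e's inequality,
\begin{equation}\label{pk}
 r^{-1}\|p_k\|_{L^2(D)}+\|\nabla p_k\|_{L^2(D)}\le CMr^{(n-1)/2}.
\end{equation}
Moreover,
\[
 J_k:=\int_Da_k|\nabla p_k|^2
 =\max_{\phi\in H^1_0(D)}\int_D\big(2G_k\cdot\nabla\phi-a_k|\nabla\phi|^2\big),
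\]
and the maximum is attained at $p_k$. Using $p_k$ as a competitor for $J_{k+1}$,
we obtain
\[
 J_{k+1}\ge J_k+\int_D(a_k-a_{k+1})|\nabla p_k|^2+2\int_D(G_{k+1}-G_k)\cdot\nabla p_k .
\]
Summing over $k$ and applying \eqref{BV}--\eqref{pk}, we get
\begin{equation}\label{prel}
 \sum_{k=0}^{N-1}\int_D(a_k-a_{k+1})|\nabla p_k|^2\le CM^2r^{n-1}.
\end{equation}

Put $m_k=u_k(x_0)$ if $B_{3r}\subset\Omega$. Otherwise $B_{3r}$ meets $\Gamma$,
and we put $m_k=0$. In both cases $|u_k-m_k|\le CMr^\beta$ in $D$, by (E1). Take
$\eta\in C_c^\infty(B_{3r})$ with $0\le\eta\le1$ and $\eta=1$ in $B_{2r}$. The
functions
\[
 h_k=\eta(u_k-m_k)-p_k\in H^1_0(D)
\]
satisfy the hypotheses of Lemma~\ref{lem:trace}, and
$\|h_k\|_{L^2(D)}^2\le CM^2r^{n+2\beta}$ because $\beta\le1/2$. Since
$\nabla u_k=\nabla h_k+\nabla p_k$ in $\Omega_r$, the assertion follows from that
lemma and \eqref{prel}.
\end{proof}

For a time step $\tau>0$ we write $\dt w_k=(w_k-w_{k-1})/\tau$. Let $X_r$ be the
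closed subspace of $V$ formed by the functions that vanish a.e.\ in
$\Omega\setminus B_r$. We need a decay estimate for the discrete heat equation
which is uniform in $\tau$ and in the number of steps.

\begin{lemma}\label{lem:heat}
Let $x_0\in\barO$ and $0<\rho\le r\le1$. Let $w_0=0$ and $w_1,\dots,w_N\in V$ satisfy
\begin{equation}\label{heat}
 (\dt w_k,\phi)+(\nabla w_k,\nabla\phi)=0\quad\text{for all }\phi\in X_r,\ 1\le k\le N.
\end{equation}
Then, with $C$ depending only on $\Omega$,
\[
 \max_k\int_{\Omega_\rho}|\nabla w_k|^2
 \le C\Big(\frac\rho r\Big)^n\max_k\int_{\Omega_r}|\nabla w_k|^2 .
\]
\end{lemma}

\begin{proof}
We rescale to $r=1$ and keep the same notation. This replaces $\tau$ by $\tau/r^2$
and $\Omega$ by a dilated domain, whose boundary charts are smooth uniformly in
$r\le1$. By linearity, we may assume that $\int_{\Omega_1}|\nabla w_k|^2\le1$ for
all $k$, and it suffices to bound $\nabla w_k$ in $L^\infty(\Omega_{1/4})$.

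Set $w_k=0$ for $k<0$. Every sequence $y=\dt^jw$ then solves \eqref{heat} for all
$k\le N$ and vanishes for $k\le0$. Let $\eta\in C_c^\infty(B_1)$. Testing by
$2\eta^2y$ and by $2\eta^2\dt y$, and using $2y\,\dt y\ge\dt(y^2)$ and Young's
inequality, we find
\begin{align*}
 \dt\io\eta^2y^2+\io\eta^2|\nabla y|^2&\le4\io|\nabla\eta|^2y^2,\\
 \dt\io\eta^2|\nabla y|^2+\io\eta^2|\dt y|^2&\le4\io|\nabla\eta|^2|\nabla y|^2.
\end{align*}
Put $\pi_{2j}=|\nabla\dt^jw|^2$ and $\pi_{2j+1}=|\dt^{j+1}w|^2$ for $j\ge0$. Choose
$\eta_0,\dots,\eta_{2n}\in C_c^\infty(B_1)$ with values in $[0,1]$, equal to $1$
in $B_{1/2}$, and such that $\eta_{i-1}=1$ on the support of $\eta_i$. Define
\[
 P_i=\io\eta_i^2\pi_i,\qquad Q_0=\int_{\Omega_1}\pi_0,\qquad
 Q_{i+1}=\io\eta_i^2\pi_{i+1}\qquad(0\le i\le2n).
\]
Then $P_i\le Q_i$ and $\dt P_i+Q_{i+1}\le KQ_i$, with $K=K(n)$. We multiply the
last inequality by $(K+1)^{-i}$ and sum over $i$. The sequence
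$P=\sum_i(K+1)^{-i}P_i$ satisfies
\[
 \dt P+P\le(K+1)Q_0\le K+1,
\]
and it vanishes for $k=0$. By induction, $P\le K+1$ for every $k$. Thus $\dt^jw_k$
is bounded in $H^1(\Omega_{1/2})$ for $1\le j\le n$.

Each $y=\dt^jw_k$ is a weak solution of $\Delta y=\dt^{j+1}w_k$ in $\Omega_1$, with
zero normal derivative on $\Gamma\cap B_1$. For such functions, the standard local
estimate for the Neumann problem reads
\[
 \|\nabla y\|_{H^{m+1}(\Omega_s)}
 \le C\big(\|\Delta y\|_{H^m(\Omega_{s'})}+\|\nabla y\|_{L^2(\Omega_{s'})}\big),
 \qquad s<s'\le1,
\]
where $C$ depends on $m$, $s$, $s'$ and the bounds on the charts. We apply it
successively for $j=n-1,\dots,0$, with radii decreasing from $1/2$ to $1/3$. This
bounds $\nabla w_k$ in $H^{2n}(\Omega_{1/3})$, and hence in $L^\infty(\Omega_{1/4})$.
\end{proof}

We turn to the damage variable. Extend $c'$ and $\psi'$ to $\RR$ as continuous
functions which are constant on $(-\infty,0]$ and on $[1,\infty)$, and define
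\[
 \gamma(r,s)=\min_{0\le\vartheta\le1}c'\big(\vartheta r+(1-\vartheta)s\big).
\]
This function is nonnegative, bounded and Lipschitz continuous. It satisfies
$\gamma(r,r)=c'(r)$, $\gamma(r,s)=0$ for $s\le0$, and
\begin{equation}\label{gamma}
 \gamma(r,s)(r-s)\le c(r)-c(s)\quad\text{for }0\le s\le r\le1.
\end{equation}
For a measurable $v:\Omega\to[0,1]$, let $u[v,G]$ be the solution of \eqref{ell}
with $a=c(v)$, and put
\[
 F(z,v,G)=\psi'(z)+\tfrac12\gamma(v,z)\,|\nabla u[v,G]|^2 .
\]
The equation in \eqref{eq:xi} now reads $\xi+z_t-\Delta z+F(z,z,G)=0$. The main a
priori estimate concerns its time-discrete version.

\begin{proposition}\label{prop:holder}
Let $G_0,\dots,G_N$ satisfy \eqref{BV}, and let $z_1,\dots,z_N\in V$ satisfy
$z_0\ge z_1\ge\dots\ge z_N\ge0$. Suppose that, for $1\le k\le N$, the function
$f_k=F(z_k,z_{k-1},G_{k-1})$ belongs to $H$ and
\begin{equation}\label{VI}
 (\dt z_k+f_k,\phi-z_k)+(\nabla z_k,\nabla(\phi-z_k))\ge0
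 \quad\text{for all }\phi\in V,\ \phi\le z_{k-1}.
\end{equation}
Then
\begin{equation}\label{apriori}
 \max_k\|z_k\|_{C^\beta(\barO)}+\tau\sum_{k=1}^N\|\dt z_k\|^2\le C,
\end{equation}
where $C$ depends only on $\Omega$, $c$, $\psi$, $M$ and an upper bound for
$\|\nabla z_0\|_q$. In particular, $C$ is independent of $\tau$ and $N$.
\end{proposition}

\begin{proof}
Write $a_k=c(z_k)$, $u_k=u[z_k,G_k]$ and $v_k=z_k-z_0$. Fix $x_0\in\barO$ and
$0<r\le1$. Starting from $w_0=0$, the Lax--Milgram lemma defines $w_k\in v_k+X_r$
satisfying \eqref{heat}. We have
\begin{equation}\label{wmono}
 -1\le w_k\le w_{k-1}.
\end{equation}
Indeed, set $w_{-1}=0$. Each of the sequences $d_k=w_k-w_{k-1}$ and $d_k=-1-w_k$
solves \eqref{heat}, is nonpositive outside $B_r$, and has $d_0\le0$. Testing by
$d_k^+\in X_r$ gives $\|d_k^+\|^2\le(d_{k-1},d_k^+)$, so that $d_k\le0$ by induction.

Let $\zeta_k=v_k-w_k\in X_r$. By \eqref{wmono}, the function
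$\phi=z_{k-1}+w_k-w_{k-1}$ is admissible in \eqref{VI}, and
$\phi-z_k=-\tau\dt\zeta_k$. Combining the resulting inequality with \eqref{heat}
tested by $\dt\zeta_k$, we obtain
\begin{equation}\label{comp}
 \|\dt\zeta_k\|^2+(\nabla\zeta_k,\nabla\dt\zeta_k)
 \le-(\nabla z_0,\nabla\dt\zeta_k)-\int_{\Omega_r}f_k\,\dt\zeta_k .
\end{equation}
Since $\gamma\ge0$, relations \eqref{gamma} and \eqref{wmono} give the pointwise bound
\begin{align*}
 -\tau f_k\dt\zeta_k&=f_k\big[(z_{k-1}-z_k)-(w_{k-1}-w_k)\big]\\
 &\le\tfrac12(a_{k-1}-a_k)|\nabla u_{k-1}|^2
 +\|\psi'\|_\infty\big[(z_{k-1}-z_k)+(w_{k-1}-w_k)\big].
\end{align*}
The sum over $k$ of the last bracket is at most $2$. We multiply \eqref{comp} by
$\tau$, sum for $k\le m$, and apply Young's inequality to
$(\nabla z_0,\nabla\zeta_m)$. This yields
\begin{equation}\label{local}
\begin{split}
 \tau\sum_{k=1}^m\|\dt\zeta_k\|^2+\frac14\|\nabla\zeta_m\|^2
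 &\le\int_{\Omega_r}\big(|\nabla z_0|^2+2\|\psi'\|_\infty\big)\\
 &\quad+\frac12\sum_{k=0}^{N-1}\int_{\Omega_r}(a_k-a_{k+1})|\nabla u_k|^2 .
\end{split}
\end{equation}
By \eqref{hol} and Lemma~\ref{lem:release}, the right-hand side is at most
$Cr^{n-2+2\beta}$.

The same computation applies with $w_k=0$ and $\zeta_k=v_k$, provided that
$\Omega_r$ is replaced by $\Omega$. Covering $\Omega$ by finitely many unit balls
and using Lemma~\ref{lem:release} in each, we get
\begin{equation}\label{energy}
 \tau\sum_{k=1}^N\|\dt z_k\|^2+\max_k\|\nabla v_k\|^2\le C.
\end{equation}

Now let $\Phi(r)=\max_k\int_{\Omega_r}|\nabla v_k|^2$. Since $v_k=w_k+\zeta_k$,
Lemma~\ref{lem:heat} and \eqref{local} imply
\[
 \Phi(\rho)\le C_0(\rho/r)^n\Phi(r)+Cr^{n-2+2\beta}\quad\text{for }0<\rho\le r\le1.
\]
Choose $\vartheta\in(0,1)$ with $C_0\vartheta^{2-2\beta}\le1/2$. The function
$\Psi(r)=r^{2-n-2\beta}\Phi(r)$ satisfies $\Psi(\vartheta r)\le\frac12\Psi(r)+C$,
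and it is bounded on $[\vartheta,1]$ by \eqref{energy}. Hence
$\Phi(r)\le Cr^{n-2+2\beta}$ for all $r\le1$, uniformly in $x_0\in\barO$. By
Morrey's Dirichlet growth theorem (see \cite[Chapter III]{Gi}), the functions
$v_k$ are bounded in $C^\beta(\barO)$. Since $z_0\in C^{1/2}(\barO)$, the proof is
complete.
\end{proof}

Once a modulus of continuity for the stiffness is known, the coupling term is
Lipschitz continuous from $V$ to $H$.

\begin{lemma}\label{lem:lip}
Let $\mathcal K$ be an equicontinuous family of functions from $\barO$ to $[0,1]$.
For $i=1,2$, let $z_i\in V$, $v_i\in\mathcal K\cap V$ and $\|G_i\|_q\le M$. Put
$u_i=u[v_i,G_i]$ and $F_i=F(z_i,v_i,G_i)$. Then $\|\nabla u_i\|_q+\|F_i\|\le C$ and
\begin{align}
 \|\nabla(u_1-u_2)\|_q&\le C\big(\|v_1-v_2\|_\infty+\|G_1-G_2\|_q\big),\label{lip1}\\
 \|\nabla(u_1-u_2)\|&\le C\big(\|v_1-v_2\|_V+\|G_1-G_2\|_q\big),\label{lip2}\\
 \|F_1-F_2\|&\le C\big(\|z_1-z_2\|_V+\|v_1-v_2\|_V+\|G_1-G_2\|_q\big),\label{lip3}
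\end{align}
where $C$ depends only on $\Omega$, $c$, $\psi$, $\mathcal K$, $M$.
\end{lemma}

\begin{proof}
The first bound follows from (E2), since $q\ge4$. The difference $U=u_1-u_2$ solves
\eqref{ell} with coefficient $c(v_1)$ and vector field
$G_1-G_2-(c(v_1)-c(v_2))\nabla u_2$. Thus (E2) with $s=q$ gives \eqref{lip1}. With
$1/s=1/\sigma+1/q=1/2-1/q$, so that $2<s<q$, it gives
\[
 \|\nabla U\|_s\le C\big(\|G_1-G_2\|_q+\|v_1-v_2\|_\sigma\|\nabla u_2\|_q\big).
\]
As $V\subset L^\sigma(\Omega)$, this implies \eqref{lip2}. It also implies
\eqref{lip3}, because
\begin{align*}
 \|F_1-F_2\|&\le C\|z_1-z_2\|
 +C\big(\|z_1-z_2\|_\sigma+\|v_1-v_2\|_\sigma\big)\|\nabla u_1\|_q^2\\
 &\quad+C\|\nabla(u_1+u_2)\|_q\|\nabla U\|_s.\qedhere
\end{align*}
\end{proof}

The following statement will be derived from these estimates in
Section~\ref{sec:appro}.

\begin{proposition}\label{prop:ex}
Under the hypotheses of Theorem~\ref{thm:glob}, for every $T>0$ there is a strong
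solution on $[0,T]$ which satisfies \eqref{reg} and
\begin{equation}\label{unif}
 \sup_{t\in[0,T]}\|z(t)\|_{C^\beta(\barO)}+\int_0^T\|z_t\|^2\le C,
\end{equation}
with $C$ as in Proposition~\ref{prop:holder} for $M=M(T)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:glob}]
Take the solution given by Proposition~\ref{prop:ex}. By \eqref{unif},
$\|z(t)-z(s)\|\le C|t-s|^{1/2}$. The interpolation inequality
\begin{equation}\label{interp}
 \|v\|_\infty\le C\|v\|^{\frac{2\beta}{n+2\beta}}\|v\|_{C^\beta(\barO)}^{\frac n{n+2\beta}},
\end{equation}
together with \eqref{unif} and (E2), then gives \eqref{holder}.

Next, let $n=3$ and $g\in C^0([0,T];L^p(\Omega))$ with $p\ge2$. Testing
\eqref{eq:u} by $\phi/c(z)$, $\phi\in C_c^\infty(\Omega)$, we find
\[
 -\Delta u=\frac{g+c'(z)\nabla z\cdot\nabla u}{c(z)} .
\]
By \eqref{reg} and interpolation, $\nabla z$ is continuous in time with values in
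$L^s(\Omega)$ for every $s<6$, and $\nabla u$ is continuous with values in
$L^6(\Omega)$. The $L^\rho$ theory for the Dirichlet Laplacian gives
$u\in C^0([0,T];W^{2,\rho}(\Omega))$ for $\rho\le p$, $\rho<3$. If $p\ge3$, it
follows that $\nabla u$ is continuous with values in every $L^s(\Omega)$,
$s<\infty$. Repeating the argument, we reach all $\rho\le p$ with $\rho<6$.

Finally, consider any two strong solutions on $[0,T]$ and put $Z=z_1-z_2$. The
functions $z_i(t)$, $t\in[0,T]$, form an equicontinuous family, so
Lemma~\ref{lem:lip} applies. As in \cite{AS}, we test the difference of the
equations \eqref{eq:xi} by $Z_t$. The monotonicity of $\alpha$ and \eqref{lip3} give
\[
 \|Z_t\|^2+\frac12\ddt\|Z\|_V^2\le C\big(\|Z\|_V+\|G_1-G_2\|_q\big)\|Z_t\|.
\]
Young's inequality, Gronwall's lemma and \eqref{lip2} yield the two inequalities in
(e), and in particular uniqueness. Both solutions therefore satisfy \eqref{unif},
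so the constants have the asserted dependence on the data.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Since $0<z\le1$, equation \eqref{eq:u} gives $\|g\|_{V_0'}\le\|\nabla u\|$. We
integrate \eqref{eq:xi} over $\Omega$ and use $\xi\ge0$. This gives
\[
 \ddt\io z\le\omega|\Omega|-\frac12\|g\|_{V_0'}^2\quad\text{a.e.\ in }(0,T^*).
\]
As $z>0$, the bound on $T^*$ follows, and Theorem~\ref{thm:main}(b) applies.

(ii) Let $\|g\|_p\le1$ and $G=\nabla(-\Delta)^{-1}g$, so that
$\|G\|_{C^{1-n/p}(\barO)}\le C\|g\|_p$ (we may assume $p<\infty$). Consider the
truncated solution with $\delta=\min z_0$. By Theorem~\ref{thm:glob}, $z^\delta(t)$
is bounded in $C^\beta(\barO)$ uniformly in $t\ge0$ and in $g$. The Schauder
estimates \cite[Theorems 8.33 and 8.34]{GT} give
$\|\nabla u^\delta(t)\|_\infty\le C\|g\|_p$ for all $t$. Hence, if $\|g\|_p$ is small,
\[
 f:=\chi_\delta(z^\delta)\big(\psi'(z^\delta)+\tfrac12|\nabla u^\delta|^2\big)\le0 .
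\]
The function $v=-z^\delta$ solves $v_t=(\Delta v+f)^+$. We use the comparison
principle of \cite[Section 2]{AK}: solutions of this equation in
$H^1(0,T;H)\cap L^2(0,T;W)$ are ordered if their initial values in $W$ are ordered
and their forcing terms are ordered and bounded. Comparison with the constant
$-\delta$, which corresponds to $f=0$, gives $z^\delta\ge\delta$. Thus
$T_\delta=\infty$.

(iii) By (b) we have $T^*=\infty$. By (d), $z(t)$ is bounded in $C^\beta(\barO)$.
Being monotone in $t$, it converges uniformly. The convergence of $u(t)$ follows
from \eqref{lip1}, applied to $c_\delta$ with $\delta=\inf z$.
\end{proof}

\section{Approximation}\label{sec:appro}

It remains to prove Proposition~\ref{prop:ex}. We update $u$ and $z$ alternately,
as is customary in phase-field fracture (see \cite{Al} and its references). The
use of a Lewy--Stampacchia inequality at each step follows \cite{AK}, and
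estimates on the differenced scheme like those in step (3) appear in \cite{KRZ}.
Fix $T>0$, and let $\tau=T/N$ and $G_k=G(k\tau)$. Then \eqref{BV} holds with
$M=M(T)$.

\smallskip

{\bf(1)} {\sl Construction of the sequence.} Suppose that
$z_0\ge\dots\ge z_{k-1}\ge0$ belong to $W\cap C^0(\barO)$ and satisfy \eqref{VI}
up to the index $k-1$. By (E2), $u_{k-1}=u[z_{k-1},G_{k-1}]$ lies in
$W^{1,q}(\Omega)$. On the set $\{z\in V: z\le z_{k-1}\}$ we minimize
\[
 \frac{\|z-z_{k-1}\|^2}{2\tau}+\frac{\|\nabla z\|^2}2
 +\io\int_0^{z(x)}\Big(\psi'(s)+\frac12\gamma(z_{k-1},s)|\nabla u_{k-1}|^2\Big)
 \,\mathrm ds\,\mathrm dx .
\]
The last integrand is continuous in $s$ and is dominated by a fixed function in
$H$. The last term is therefore Lipschitz continuous and G\^ateaux differentiable
on $H$. The direct method provides a minimizer $z_k$, which satisfies \eqref{VI}
with $f_k\in H$.

On the set $\{z_k<0\}$ we have $f_k=\psi'(0)\le0$ and $\dt z_k\le z_k/\tau$.
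Choosing $\phi=z_k^+$ in \eqref{VI}, we find $\|z_k^-\|^2\le0$. Thus $z_k\ge0$.
Proposition~\ref{prop:holder} now applies to $z_0,\dots,z_k$ and shows that
$z_k\in C^\beta(\barO)$.

\smallskip

{\bf(2)} {\sl The multiplier.} To close the induction, we show that $z_k\in W$ and
that there is $\xi_k\in H$ with
\begin{equation}\label{LS}
 \xi_k+\dt z_k-\Delta z_k+f_k=0,\qquad \xi_k\,\dt z_k=0,\qquad
 0\le\xi_k\le(\Delta z_{k-1}-f_k)^+ .
\end{equation}
We recall the classical penalization argument \cite[Chapter IV]{KS}. Put
$b=\Delta z_{k-1}-f_k\in H$. By \eqref{VI}, $d=z_k-z_{k-1}$ is the unique
nonpositive element of $V$ such that
\begin{equation}\label{VId}
 (d/\tau-b,\phi-d)+(\nabla d,\nabla(\phi-d))\ge0\quad\text{for all }\phi\in V,\ \phi\le0.
\end{equation}
For $\epsilon>0$ let $\theta_\epsilon(s)=\min\{1,(1+s/\epsilon)^+\}$, and let
$d_\epsilon\in W$ solve the monotone equation
\[
 d_\epsilon/\tau-\Delta d_\epsilon+\xi_\epsilon=b,\qquad
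 \xi_\epsilon=b^+\theta_\epsilon(d_\epsilon).
\]
Testing by $d_\epsilon^+$ shows that $d_\epsilon\le0$. Consequently
$|\xi_\epsilon d_\epsilon|\le\epsilon b^+$. Moreover $0\le\xi_\epsilon\le b^+$, so
$d_\epsilon$ is bounded in $W$. Along a subsequence, $d_\epsilon$ converges weakly
in $W$ and strongly in $H$ to some $\tilde d\le0$, and $\xi_\epsilon$ converges
weakly in $H$ to some $\xi_k$. The limits satisfy
\[
 \tilde d/\tau-\Delta\tilde d+\xi_k=b,\qquad 0\le\xi_k\le b^+,\qquad \xi_k\tilde d=0.
\]
Hence $\tilde d$ solves \eqref{VId}. Thus $\tilde d=d$, and \eqref{LS} follows. The
sequence is now defined for all $k\le N$ and satisfies \eqref{apriori}.

\smallskip

{\bf(3)} {\sl Higher order estimates.} In this step and the next, constants may
depend on $T$ and on all the data, but not on $\tau$. By \eqref{apriori},
Lemma~\ref{lem:lip} applies with a fixed bounded subset $\mathcal K$ of
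$C^\beta(\barO)$. Let $y_k=\dt z_k$ for $k\ge1$, and put
\[
 f_0=F(z_0,z_0,G_0),\qquad \xi_0=(\Delta z_0-f_0)^+,\qquad y_0=-(\Delta z_0-f_0)^- .
\]
Then, for $0\le k\le N$,
\begin{equation}\label{disc}
 \xi_k+y_k-\Delta z_k+f_k=0,\qquad\xi_k\in\alpha(y_k),\qquad\|f_k\|\le C.
\end{equation}
Write $A_m=\tau\sum_{k=1}^m\|\nabla y_k\|^2$. From \eqref{lip3}, \eqref{apriori}
and (A2) we get
\begin{equation}\label{df}
 \tau\sum_{k=1}^m\|\dt f_k\|^2
 \le C\tau\sum_{k=1}^m\|y_k\|_V^2+C\int_0^T\|G_t\|_q^2\le C(1+A_m).
\end{equation}
Subtract the equations \eqref{disc} with indices $k$ and $k-1$, test by $y_k$, and
sum over $k$. Since $(\xi_k-\xi_{k-1},y_k)=-(\xi_{k-1},y_k)\ge0$, we obtain
\[
 \frac12\|y_m\|^2+A_m\le\frac12\|y_0\|^2+\tau\sum_{k=1}^m\|\dt f_k\|\,\|y_k\|
 \le C+C(1+A_m)^{1/2},
\]
where \eqref{df} and \eqref{apriori} were used in the last step. Therefore
\begin{equation}\label{est1}
 \max_k\|y_k\|^2+\tau\sum_{k=1}^N\big(\|y_k\|_V^2+\|\dt f_k\|^2\big)\le C.
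\end{equation}
By \eqref{LS}, \eqref{disc} and $y_{k-1}\le0$,
\[
 0\le\xi_k\le(\xi_{k-1}+y_{k-1}+f_{k-1}-f_k)^+\le\xi_{k-1}+\tau|\dt f_k| .
\]
Together with \eqref{est1}, this bounds $\xi_k$ in $H$. Equation \eqref{disc} then
bounds $\Delta z_k$ in $H$, and elliptic regularity gives
\begin{equation}\label{est2}
 \max_k\big(\|\xi_k\|+\|z_k\|_{H^2(\Omega)}\big)\le C.
\end{equation}

\smallskip

{\bf(4)} {\sl Passage to the limit.} Let $\hat z_\tau$ be the piecewise affine
interpolant of $(z_k)$. Let $\bar z_\tau$, $\bar\xi_\tau$, $\bar f_\tau$ take the
values $z_k$, $\xi_k$, $f_k$ on $((k-1)\tau,k\tau]$. By \eqref{est1}, \eqref{est2}
and Ascoli's theorem, along a subsequence $\tau\to0$ we have
\begin{align*}
 \hat z_\tau\to z\quad&\text{strongly in }C^0([0,T];V),\\
 \partial_t\hat z_\tau\to z_t\quad&\text{weakly in }L^2(0,T;V)
   \text{ and weakly}^*\text{ in }L^\infty(0,T;H),\\
 \bar\xi_\tau\to\xi\quad&\text{weakly}^*\text{ in }L^\infty(0,T;H).
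\end{align*}
By \eqref{apriori} and \eqref{interp}, $\hat z_\tau\to z$ uniformly in
$[0,T]\times\barO$, and $z$ satisfies \eqref{unif}. Clearly $z(0)=z_0$,
$0\le z\le1$, $z_t\le0$ and $\xi\ge0$. Since $\|z_k-z_{k-1}\|_V\le C\tau^{1/2}$,
the functions $\bar z_\tau$ converge to $z$ strongly in $L^\infty(0,T;V)$, and
weakly$^*$ in $L^\infty(0,T;W)$. For the same reason, \eqref{lip3} shows that
$\bar f_\tau\to f:=F(z,z,G)$ in $L^\infty(0,T;H)$. Thus \eqref{disc} gives
$\xi+z_t-\Delta z+f=0$.

To identify $\xi$, we test \eqref{disc} by $y_k$ and use $\xi_ky_k=0$. We find
\[
 \int_0^T\Big(\|\partial_t\hat z_\tau\|^2+(\nabla\bar z_\tau,\nabla\partial_t\hat z_\tau)
 +(\bar f_\tau,\partial_t\hat z_\tau)\Big)=0.
\]
The last two terms converge, and the first is weakly lower semicontinuous. Hence
\[
 -\int_0^T(\xi,z_t)=\int_0^T\Big(\|z_t\|^2+(\nabla z,\nabla z_t)+(f,z_t)\Big)\le0.
\]
Since $\xi z_t\le0$, it follows that $\xi z_t=0$ a.e., that is, $\xi\in\alpha(z_t)$.

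Finally, $u(t)=u[z(t),G(t)]$ is continuous with values in $W_0^{1,q}(\Omega)$ by
\eqref{lip1}, and $z\in L^\infty(0,T;W)\cap C^0([0,T];V)\subset C_w([0,T];W)$. This
proves Proposition~\ref{prop:ex}, and with it all the results of
Section~\ref{sec:main}.\qed

\begin{remark}\label{rem:vec}
Theorems~\ref{thm:main} and \ref{thm:glob} also hold for plane elasticity. Let
$n=2$, let $u$ take values in $\RR^2$, and let the elasticity tensor be
$c(z)\mathbb C$, where $\mathbb C$ is constant, symmetric and positive definite on
symmetric matrices. The system is obtained by replacing $\nabla u$ with
$\mathsf Eu=\mathbb C^{1/2}(\nabla u+\nabla u^{\mathsf T})/2$ in \eqref{eq:xi} and
\eqref{ell}, and $\nabla\phi$ with $\mathsf E\phi$ in \eqref{ell}.

Besides (E1) and (E2), the proofs use only the following properties of this
constant-coefficient first order operator. It annihilates constants. It satisfies
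$\|\nabla\phi\|_{L^2(D)}\le C\|\mathsf E\phi\|_{L^2(D)}$ on $H^1_0(D)^2$ with $C$
independent of $D$, by Korn's first inequality. It also satisfies
$|\mathsf E(\eta\phi)-\eta\,\mathsf E\phi|\le C|\nabla\eta||\phi|$, and this
constant changes only the value of $s_0$ in Lemma~\ref{lem:trace}. Property (E1)
follows from the $W^{1,s}$ estimate for measurable coefficients, valid for some
$s>2$ \cite{HMW}, since $W^{1,s}(\Omega)\subset C^{1-2/s}(\barO)$ in the plane.
Property (E2) holds for coercive systems with continuous coefficients; see
\cite{DK}. For three-dimensional elasticity, (E1) is the only missing ingredient.
\end{remark}

\begin{remark}
Suppose that the term $z_t$ in \eqref{eq:z} is replaced by $\nu z_t$, with a
viscosity $\nu>0$. A linear change of the time variable restores $\nu=1$, and it
affects neither the constraint nor the total variation of $G$. Hence the bounds on
$\|z(t)\|_{C^\beta(\barO)}$ and $\|\nabla u(t)\|_q$ in
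Theorem~\ref{thm:main}(d) are independent of $\nu$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} G.~Akagi and M.~Kimura,
{\sl Unidirectional evolution equations of diffusion type},
J. Differential Equations {\bf 266} (2019), 1--43; arXiv:1501.01072.

\bibitem{AS} G.~Akagi and G.~Schimperna,
{\sl Local well-posedness for Fr\'emond's model of complete damage in elastic solids},
arXiv:2006.14240 (2020).

\bibitem{Al} S.~Almi,
{\sl Irreversibility and alternate minimization in phase field fracture: a viscosity approach},
arXiv:1909.12092 (2019).

\bibitem{AQ} P.~Auscher and M.~Qafsaoui,
{\sl Observations on $W^{1,p}$ estimates for divergence elliptic equations with VMO coefficients},
Boll. Unione Mat. Ital. Sez. B (8) {\bf 5} (2002), 487--509.

\bibitem{BS} E.~Bonetti and G.~Schimperna,
{\sl Local existence for Fr\'emond's model of damage in elastic materials},
Contin. Mech. Thermodyn. {\bf 16} (2004), 319--335.

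\bibitem{BSS} E.~Bonetti, G.~Schimperna and A.~Segatti,
{\sl On a doubly nonlinear model for the evolution of damaging in viscoelastic materials},
J. Differential Equations {\bf 218} (2005), 91--116.

\bibitem{BMR} G.~Bouchitt\'e, A.~Mielke and T.~Roub\'\i\v cek,
{\sl A complete-damage problem at small strains},
Z. Angew. Math. Phys. {\bf 60} (2009), 205--236.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor,
{\sl Finite propagation speed, kernel estimates for functions of the Laplace operator,
and the geometry of complete Riemannian manifolds},
J. Differential Geom. {\bf 17} (1982), 15--53.

\bibitem{DK} H.~Dong and D.~Kim,
{\sl On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients},
Arch. Ration. Mech. Anal. {\bf 199} (2011), 889--941.

\bibitem{FKNS} M.~Fr\'emond, K.~L.~Kuttler, B.~Nedjar and M.~Shillor,
{\sl One-dimensional models of damage},
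Adv. Math. Sci. Appl. {\bf 8} (1998), 541--570.

\bibitem{FN} M.~Fr\'emond and B.~Nedjar,
{\sl Damage, gradient of damage and principle of virtual power},
Internat. J. Solids Structures {\bf 33} (1996), 1083--1103.

\bibitem{Gi} M.~Giaquinta,
{\sl Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems},
Princeton University Press, 1983.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
{\sl Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{HK} C.~Heinemann and C.~Kraus,
{\sl Complete damage in linear elastic materials: modeling, weak formulation and existence results},
Calc. Var. Partial Differential Equations {\bf 54} (2015), 217--250.

\bibitem{HMW} R.~Herzog, C.~Meyer and G.~Wachsmuth,
{\sl Integrability of displacement and stresses in linear and nonlinear elasticity
with mixed boundary conditions},
J. Math. Anal. Appl. {\bf 382} (2011), 802--813.

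\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia,
{\sl An Introduction to Variational Inequalities and Their Applications},
Academic Press, 1980.

\bibitem{KRZ} D.~Knees, R.~Rossi and C.~Zanini,
{\sl A vanishing viscosity approach to a rate-independent damage model},
Math. Models Methods Appl. Sci. {\bf 23} (2013), 565--616.

\bibitem{KRZ2} D.~Knees, R.~Rossi and C.~Zanini,
{\sl A quasilinear differential inclusion for viscous and rate-independent damage
systems in non-smooth domains},
Nonlinear Anal. Real World Appl. {\bf 24} (2015), 126--162.

\bibitem{LRR} R.~Lasarzik, E.~Rocca and R.~Rossi,
{\sl Existence and weak-strong uniqueness for damage systems in viscoelasticity},
arXiv:2409.00528 (2024).

\bibitem{Ra} M.~Rakovsky,
{\sl Existence, uniqueness and regularity of solutions to the parabolic
Ambrosio--Tortorelli system},
arXiv:2607.03373 (2026).

\end{thebibliography}

\end{document}
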